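\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Top}{\mathit{Top}}
\newcommand{\Bot}{\mathit{Bot}}
\newcommand{\Nt}{\widetilde{N}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Clifford theory by counting affine orbits]{Clifford theory of unitary Weil representations by counting affine orbits}
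\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite quotient of a discrete valuation ring with involution and odd residue characteristic. Shau and Szechtman described the irreducible constituents of the Weil representation of a unitary group over $A$ by Clifford theory, relative to the congruence subgroups whose level has cube zero.

We give a short proof of their two main theorems, based on a single count of orbits on a finite affine space. The irreducibility of the constituents, which their proof takes from four earlier papers, follows from the same count. So does an extension of the description to every congruence subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Weil representations \cite{W} of symplectic and unitary groups over finite fields were studied by Howe \cite{H} and G\'erardin \cite{Ge}. Over finite quotients of discrete valuation rings they were decomposed in \cite{CMS1,S,HS,HSS}, one type of ring at a time. Their Clifford theory was worked out in \cite{CMS2} for symplectic groups, and in \cite{HS} for one congruence subgroup of one family of unitary groups. Shau and Szechtman \cite{SS} then treated all the families, for the abelian congruence subgroups and roughly a third of the nonabelian ones.

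The purpose of this paper is to give a simpler proof of the two main theorems of \cite{SS}, and to remove the restriction on the congruence subgroup. We begin with the setting, keeping the notation of \cite{SS} as far as possible.

Let $A$ be a finite quotient of a discrete valuation ring with involution $*$ and odd residue characteristic. We assume that $A$ is not a field, and write $\rr$ and $\nn$ for its maximal and minimal ideals. We have $A=R\oplus S$, where $*$ acts as $1$ on $R$ and as $-1$ on $S$. Let $F_q$ be the residue field of $R$. The rings in question are of the following types.

$\bullet$ Symplectic: $S=0$.

$\bullet$ Unramified: $S=R\theta$ for a unit $\theta$. Here $\rr$ has a generator in $R$ and $A/\rr=F_{q^2}$.

$\bullet$ Ramified: $S=R\pi$ and $\rr=A\pi$. Here $A/\rr=F_q$. The type is called odd or even according as $\pi$ has nilpotency degree $2\ell-1$ or $2\ell$. In the even case $A$ is $R$-free on $1,\pi$.

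In the ramified even case put $\eps=1$ and $d(r+r'\pi)=r'$ for $r,r'\in R$. Otherwise put $\eps=-1$ and $d(a)=(a+a^*)/2$. Fix a linear character $\lambda$ of $R^+$ that is nontrivial on every nonzero ideal, and put $\mu=\lambda\circ d$.

Let $V$ be a free $A$-module of rank $m\geq2$ with a form $h$ that is linear in the second variable, satisfies $h(v,u)=\eps h(u,v)^*$, and is nondegenerate, so that its Gram matrix is invertible. Let $\UU$ be the unitary group of $h$. The elements of $\PP=V\setminus\rr V$ are called primitive, and $h(v,v)$ is called the length of $v$. The form is isotropic if some primitive vector has length $0$. The scalars
$$
N=\{z\in A\mid zz^*=1\}
$$
form a central subgroup of $\UU$, with character group $\widehat N$. For a proper ideal $\kk$ of $A$ we have the congruence subgroups
$$
\Omega(\kk)=\{g\in\UU\mid (g-1)V\subseteq\kk V\},\qquad N_\kk=N\cap(1+\kk)=N\cap\Omega(\kk).
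$$

The form $f=d\circ h$ is alternating. It defines the Heisenberg group $H(V)=R\times V$, with product
$$
(r,u)(r',v)=(r+r'+f(u,v),u+v),
$$
on which $\UU$ acts through the second coordinate. Fix an ideal $\ii\neq0$ with $\ii^2=0$, let $\jj$ be its annihilator, and put
$$
U=\ii V,\qquad U^\perp=\jj V,\qquad H(U^\perp)=R\times U^\perp,\qquad \kappa=[N_\jj:N_\ii].
$$
Note that $\ii\subseteq\jj\subseteq\rr$.

The Weil module is constructed as follows; see \cite[\S3]{CMS2} and \cite[\S1]{SS}. There is an irreducible representation $S':H(U^\perp)\to\GL(Z)$, unique up to equivalence, with $S'(r,u)=\lambda(r)1_Z$ for $r\in R$ and $u\in U$. The isometry group of $(U^\perp,f)$ has a representation $W'$ on $Z$ such that $W'(g)S'(r,u)W'(g)^{-1}=S'(r,gu)$. Let $g\in\UU$ act on $Z$ as $W'(g|_{U^\perp})$, and form
$$
X=\ind_{H(U^\perp)\rtimes\UU}^{H(V)\rtimes\UU}Z.
$$
This is the Schr\"odinger module of type $\lambda$ for $H(V)$, and a Weil module for $\UU$. Let $\Bot$ be the space of fixed points of $(0,\nn V)$ in $X$, let $\Top=X/\Bot$, and let $\Top(\phi)$ be the eigenspace of $N$ in $\Top$ belonging to $\phi\in\widehat N$.

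For $t\in V$, let $G_t$ be the stabilizer of $t+U^\perp$ in $\UU$, and define
\begin{align}
W_t(g)&=S'(f(gt,t),gt-t)\,W'(g|_{U^\perp}), && g\in G_t,\label{Wt}\\
\alpha_t(g)&=\mu(h(gt,t)), && g\in\Omega(\ii).\label{alpha}
\end{align}
As Lemma \ref{mackey} will show, $W_t$ makes $Z$ into a $G_t$-module $Z_t$, on which $\Omega(\ii)$ acts through the linear character $\alpha_t$. Let $E_t$ be the set of the $[N:N_\ii]$ characters of $N$ that agree with $\alpha_t$ on $N_\ii$. If $t$ is primitive, then $N\cap G_t=N_\jj$. In that case, for $\phi\in E_t$, we write $Z_t(\phi)$ for the eigenspace of $N_\jj$ in $Z_t$ belonging to $\phi|_{N_\jj}$. It becomes a $G_tN$-module when $N$ acts through $\phi$. Finally, choose $T\subseteq V$ representing the $\UU$-orbits on $V/U^\perp$, and put
$$
\Nt=\bigcup_{t\in T\cap\PP}E_t.
$$

\begin{theorem}[Abelian Clifford theory]\label{abelian}\leavevmode

(a) If $m=2$ and $h$ is hermitian and not isotropic, then $\Nt$ is a proper subset of $\widehat N$ with $2(q^\ell-q^{\ell-1})$ elements. In all other cases $\Nt=\widehat N$.

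(b) The $\UU$-modules $\Top(\phi)$, $\phi\in\Nt$, are irreducible and pairwise nonisomorphic, and $\Top$ is their direct sum.

(c) We have $\dim Z_t=\sqrt{|U^\perp/U|}$ and
$$
\Top\cong\bigoplus_{t\in T\cap\PP}\ind_{G_t}^{\UU}Z_t.
$$

(d) For $t\in T\cap\PP$ we have $\ind_{G_t}^{\UU}Z_t\cong\bigoplus_{\phi\in E_t}\Top(\phi)$.

(e) For $\phi\in\Nt$, exactly one $t\in T\cap\PP$ is such that $\alpha_t$ occurs in $\Top(\phi)$. This character has stabilizer $G_tN$ in $\UU$, the $G_tN$-module $Z_t(\phi)$ is irreducible, and
$$
\Top(\phi)\cong\ind_{G_tN}^{\UU}Z_t(\phi),\qquad \dim Z_t(\phi)=\frac{\sqrt{|U^\perp/U|}}{\kappa}.
$$
\end{theorem}

\begin{theorem}[Nonabelian Clifford theory]\label{nonabelian}
Let $\phi$ and $t$ be as in Theorem \ref{abelian}(e).

(a) $Z_t(\phi)$ is an irreducible $\Omega(\jj)$-module.

(b) Its stabilizer in $\UU$ is $G_tN$, and $\Top(\phi)\cong\ind_{G_tN}^{\UU}Z_t(\phi)$.

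\noindent If $\jj^2\subseteq\ii$, then the following also hold.

(c) Let $H_t\leq H(U^\perp)$ be generated by $(R,U)$ and the elements $(0,gt-t)$, $g\in\Omega(\jj)$. Then $H_t$ has index $\kappa$, and $S'$ makes $Z_t(\phi)$ an irreducible $H_t$-module. The stabilizer of this module in $H(U^\perp)$ is $H_t$, and $Z\cong\ind_{H_t}^{H(U^\perp)}Z_t(\phi)$.

(d) The map $\Gamma:\Omega(\jj)\to U^\perp/U$, $g\mapsto gt-t+U$, is a homomorphism whose image has index $\kappa$.
\end{theorem}

These are \cite[Theorems 1.1 and 1.2]{SS}, except that \cite{SS} assumes $\jj^2\subseteq\ii$ throughout the second theorem. Every ideal other than $0$ and $A$ can serve as $\ii$ or as $\jj$, so all congruence subgroups are now covered. (By Schur's lemma, another choice of $\ii$ or $W'$ only twists $X$ by a linear character of $\UU$.)

The proof in \cite{SS} has three substantial parts. Theorem \ref{abelian}(b) is taken from \cite{CMS1,S,HS,HSS}. The dimension of $Z_t(\phi)$ is found from monomial models of $Z$, built case by case, with a separate argument for the anisotropic plane. The image of $\Gamma$ is estimated in \cite[\S6]{SS} by a reduction to rank $2$ and explicit matrices.

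We replace all three by one observation: $\End(Z_t)$ is the permutation module of $G_t$ on the affine space $(t+U^\perp)/U$. The group $N_\jj/N_\ii$ acts freely on this space, so $Z_t$ splits into $\kappa$ eigenspaces of equal dimension. A Cayley transform shows that $\Omega(\jj)$ has at most $\kappa$ orbits on it, so these eigenspaces are irreducible for $\Omega(\jj)$. Thus Theorem \ref{nonabelian}(a) comes first, and the irreducibility of $\Top(\phi)$ is a consequence. The type of $A$ matters only in one sentence of the proof of Lemma \ref{duality} and in locating the exception in Theorem \ref{abelian}(a).

Several ingredients are known. The isomorphism $\End(X)\cong\CC[V]$ is \cite[Theorem 4.5]{CMS1} and goes back to \cite{H}. It is used in \cite{CMS1,HSS} to prove irreducibility by counting orbits of the whole group on $V$. The affine version that we need is the covariance of the phase point operators of Wootters \cite{Wo}, established over $\mathbb Z/n\mathbb Z$, $n$ odd, by Gross \cite[Theorem 7]{Gr}. The proof of Proposition \ref{perm} is Gross's computation; see \cite{P} for related formulas. Our contribution is to apply it to $\Omega(\jj)$ acting on $Z_t$, together with Lemma \ref{witt}. Other debts are recorded where they occur.

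Besides the construction of $X$ and basic character theory \cite{I}, we use only two facts about finite fields of odd characteristic.

(F1) For a nondegenerate alternating, symmetric, hermitian or skew hermitian form, two nonzero vectors of the same length are conjugate under the isometry group (Witt's theorem, \cite[Theorem 7.4]{Ta}).

(F2) A nondegenerate quadratic form represents every nonzero scalar if its rank is at least $2$, and has a nontrivial zero if its rank is at least $3$ \cite[Ch.~IV, \S1.7]{Se}.

\section{Preliminaries}

The ideals of $A$ are the powers of $\rr$. Hence each ideal $\kk$ is $*$-invariant, equals $(R\cap\kk)\oplus(S\cap\kk)$, and is the annihilator of its annihilator. Since the Gram matrix of $h$ is invertible,
\begin{equation}\label{gram}
h(v,V)\subseteq\kk\iff h(V,v)\subseteq\kk\iff v\in\kk V.
\end{equation}
In particular $h(v,V)=h(V,v)=A$ for $v\in\PP$. All lengths lie in
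$$
L=\{a\in A\mid a^*=\eps a\}=\ker d,
$$
and $\mu$ is trivial on $L$. We write
$$
\pair uv=\lambda(f(u,v))=\mu(h(u,v)).
$$
This pairing is alternating and $\UU$-invariant, and its values are roots of unity of odd order.

\begin{lemma}\label{duality}
Let $\kk$ be an ideal of $A$ with annihilator $\kk'$.

(a) For $a\in A$, we have $\mu(\kk a)=1$ if and only if $a\in\kk'$.

(b) For $v\in V$, we have $\pair v{\kk V}=1$ if and only if $v\in\kk'V$.

(c) Sending $a\in L$ to the character $s\mapsto\mu(s^*a)$ identifies $L/(L\cap\kk')$ with the character group of $S\cap\kk$.
\end{lemma}

\begin{proof}
The ideal $\nn$ has a generator outside $L$, namely an element of $R$ if $\eps=-1$, and $\pi^{2\ell-1}$ if $\eps=1$. Thus $d(\nn)$ is a nonzero ideal of $R$, and $\mu$ is nontrivial on every nonzero ideal of $A$. This gives (a), and (b) follows by (\ref{gram}).

If $a\in L$, then $\mu(Ra)=1$. So the character in (c) is trivial exactly when $\mu(\kk a)=1$, that is, when $a\in\kk'$. For surjectivity, note that the $|A|$ characters $x\mapsto\mu(x^*b)$ of $A^+$, $b\in A$, are distinct by (a). Hence every character of $S\cap\kk$ is the restriction of one of them. We may replace $b$ by $a=(b+\eps b^*)/2\in L$, because $S(b-a)\subseteq L$.
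\end{proof}

Let $\MM=\End_A(V)$, and let $x^\dagger$ be the adjoint of $x\in\MM$ with respect to $h$. If $\kk$ is a proper ideal and $x\in\kk\MM$ satisfies $x^\dagger=-x$, then the Cayley transform
$$
C(x)=(1-x)^{-1}(1+x)
$$
satisfies $C(x)^\dagger=C(x)^{-1}$, and so lies in $\Omega(\kk)$. For $\kk=\ii$ it is $1+2x$. Such elements $x$ are supplied by
\begin{equation}\label{skew}
x_{y,u}(v)=h(u,v)\,y-\eps h(y,v)\,u,\qquad y\in\kk V,\ u\in V,
\end{equation}
since $v\mapsto\eps h(y,v)u$ is the adjoint of $v\mapsto h(u,v)y$.

\begin{lemma}\label{kappa}
For every proper ideal $\kk$ we have $|N_\kk|=|S\cap\kk|$. Moreover, $N_\ii=1+(S\cap\ii)$ and $\kappa=[L\cap\jj:L\cap\ii]$.
\end{lemma}

\begin{proof}
The map $C:S\cap\kk\to N_\kk$ has inverse $z\mapsto(z-1)/(z+1)$. This gives the first two assertions. By Lemma \ref{duality}(c), it follows that $|N_\jj|=[L:L\cap\ii]$ and $|N_\ii|=[L:L\cap\jj]$, which gives the third.
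\end{proof}

\begin{lemma}\label{witt}
Let $\kk,\fl$ be proper ideals, and let $v,w\in\PP$ satisfy
$$
v\equiv w \bmod \kk V,\qquad h(v,v)\equiv h(w,w)\bmod\fl.
$$
Then $gv\equiv w\bmod\fl V$ for some $g\in\Omega(\kk)$.
\end{lemma}

\begin{proof}
Put $y=w-v\in\kk V$ and $p=w+v$. As $p=2v+y$ is primitive, there is $u$ with $h(u,p)=1$. Let $c=\eps h(y,p)/2\in\kk$, so that $c^*=h(p,y)/2$, and let $x=x_{y+cu,u}$. Then
\begin{align*}
xp&=y+\bigl(c-\eps c^*-\eps h(y,p)\bigr)u\\
&=y-\tfrac{\eps}{2}\bigl(h(y,p)+h(p,y)\bigr)u\\
&=y-\eps\bigl(h(w,w)-h(v,v)\bigr)u.
\end{align*}
Thus $x(w+v)\equiv w-v$, that is, $(1+x)v\equiv(1-x)w$, modulo $\fl V$. Take $g=C(x)$.
\end{proof}

The next statement also follows from \cite[Theorem 4.1]{CHQS} and \cite[Theorem 3.1]{CS}.

\begin{cor}\label{orbits}
Let $v,w\in\PP$. The cosets $v+U^\perp$ and $w+U^\perp$ lie in the same $\UU$-orbit if and only if $h(v,v)\equiv h(w,w)\bmod\jj$.
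\end{cor}

\begin{proof}
Necessity is clear. Conversely, by (F1) there is $g\in\GL(V)$ that induces an isometry of $V/\rr V$ and satisfies $gv\equiv w\bmod\rr V$. The element $g^\dagger g$ lies in the group $1+\rr\MM$, whose order is odd. So it has a square root $b$ among its own powers. Then $b^\dagger=b$, whence $gb^{-1}\in\UU$, and $gb^{-1}v\equiv w\bmod\rr V$. Apply Lemma \ref{witt} to $gb^{-1}v$ and $w$, with $\kk=\rr$ and $\fl=\jj$.
\end{proof}

\section{The character $\alpha_t$ and its stabilizer}

Let $D_v$ and $W(g)$ be the operators by which $(0,v)\in H(V)$ and $g\in\UU$ act on $X$. Then $D_uD_v=\pair uvD_{u+v}$, and
\begin{equation}\label{conj}
D_uD_vD_u^{-1}=\pair uv^2D_v,\qquad W(g)D_vW(g)^{-1}=D_{gv}.
\end{equation}
We first verify the Mackey decomposition of \cite[\S4]{CMS2} and \cite{SS}.

\begin{lemma}\label{mackey}
For every $t\in V$, the map $W_t$ is a representation of $G_t$, and $W_t(g)=\alpha_t(g)1_Z$ for $g\in\Omega(\ii)$. The linear character $\alpha_t$ depends only on $t+U^\perp$. Moreover,
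$$
\Top\cong\bigoplus_{t\in T\cap\PP}\ind_{G_t}^{\UU}Z_t.
$$
\end{lemma}

\begin{proof}
By the definition of an induced module, $X_v=D_vZ$ depends only on $v+U^\perp$, and $X$ is the direct sum of the $X_v$, $v\in V/U^\perp$. We have $W(g)X_v=X_{gv}$ by (\ref{conj}). For $g\in G_t$,
$$
D_t^{-1}W(g)D_t=D_{-t}D_{gt}W(g)=\pair{gt}{t}D_{gt-t}W(g),
$$
and the restriction of this operator to $Z$ is $W_t(g)$. So $Z_t$ is a $G_t$-module isomorphic to $X_t$. If $g\in\Omega(\ii)$, then $gt-t\in U$ and $g|_{U^\perp}=1$. Hence $g$ acts on $Z_t$, and on $X_t$, as the scalar $\alpha_t(g)$.

For $u\in\nn V\subseteq U$, the operator $D_u$ acts on $X_v$ as the scalar $\pair uv^2$. By Lemma \ref{duality}(b), $\Bot$ is therefore the sum of the $X_v$ with $v\in\rr V$. The remaining $X_v$ span a copy of $\Top$, and grouping them into $\UU$-orbits gives the last assertion.
\end{proof}

The test elements in the next proof are those of Herman and Szechtman \cite{HS}. Only the deduction from (\ref{rankone}) is shorter here.

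\begin{prop}\label{inertia}
For $t\in\PP$, the stabilizer of $\alpha_t$ in $\UU$ is $G_tN$.
\end{prop}

\begin{proof}
By (\ref{alpha}), the conjugate of $\alpha_t$ by $g\in\UU$ is $\alpha_{gt}$. So $G_t$ stabilizes $\alpha_t$, as does the central subgroup $N$.

Conversely, suppose that $\alpha_w=\alpha_t$, where $w=gt$. For $a\in\ii$ and $y,u\in V$, put $x=x_{ay,u}$, so that $1+x=C(x/2)\in\Omega(\ii)$. For any $v\in V$ we have $h(v,xv)=b-\eps b^*$, where $b=a\,h(u,v)h(v,y)$. Since $b+\eps b^*\in L$, we get
$$
\alpha_v(1+x)=\pair{v}{xv}^{-1}=\mu\bigl(-2a\,h(u,v)h(v,y)\bigr).
$$
Lemma \ref{duality}(a) now gives
\begin{equation}\label{rankone}
h(u,w)h(w,y)\equiv h(u,t)h(t,y)\bmod\jj,\qquad u,y\in V.
\end{equation}
Choose $y$ with $h(w,y)=1$ and put $c=h(t,y)$. By (\ref{rankone}) and (\ref{gram}), $w\equiv ct\bmod U^\perp$, and hence $1=h(w,y)\equiv c^*c\bmod\jj$. The group $1+(R\cap\jj)$ has odd order, so it contains a square root $r$ of $c^*c$. Then $z=c/r\in N$ and $gt\equiv zt\bmod U^\perp$. Thus $z^{-1}g\in G_t$.
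\end{proof}

\section{Counting characters, fixed points and orbits}

We start with the set $\Lambda$ of lengths of primitive vectors; compare \cite[\S3]{CHQS}.

\begin{lemma}\label{lengths}
If $\eps=1$, $m=2$ and $h$ is not isotropic, then $L=R$ and $\Lambda=R^\times$. Otherwise $\Lambda=L$.
\end{lemma}

\begin{proof}
Suppose that $a\in L$, $v\in\PP$ and $\delta=a-h(v,v)\in\rr$. Choose $u$ with $h(v,u)=1$. The primitive vector $v+\delta u/2$ has length $a+\delta^*\delta h(u,u)/4$. As $\rr$ is nilpotent, repeating this step gives $a\in\Lambda$. So an element of $L$ lies in $\Lambda$ exactly when its residue is the length of a nonzero vector of $V/\rr V$.

In the symplectic and ramified odd cases $L\subseteq\rr$, so $\Lambda=L$. In the unramified case $L=R\theta$, and $\theta^{-1}h(v,v)$ induces a nondegenerate quadratic form of rank $2m\geq4$ over $F_q$, so $\Lambda=L$ by (F2). In the ramified even case $L=R$, and $h(v,v)$ induces such a form of rank $m$. By (F2) every nonzero residue occurs. The residue $0$ occurs exactly when $h$ is isotropic, and this is automatic if $m\geq3$.
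\end{proof}

\begin{cor}\label{characters}
The sets $E_t$, $t\in T\cap\PP$, are pairwise disjoint, and Theorem \ref{abelian}(a) holds.
\end{cor}

\begin{proof}
By Lemma \ref{kappa}, $s\mapsto1+s$ is a group isomorphism $S\cap\ii\to N_\ii$. So Lemma \ref{duality}(c) identifies the character group of $N_\ii$ with $L/(L\cap\jj)$. Since $\alpha_t(1+s)=\mu(s^*h(t,t))$, the restriction of $\alpha_t$ corresponds to the class of $h(t,t)$. By Corollary \ref{orbits}, as $t$ runs through $T\cap\PP$, these classes are distinct and exhaust the image of $\Lambda$. This proves disjointness. As $\Lambda$ is a union of cosets of $L\cap\jj$ by Lemma \ref{lengths}, it also proves that
$$
|\Nt|=|N|\,|\Lambda|/|L|.
$$
The ratio $|\Lambda|/|L|$ is $1-1/q$ in the exceptional case and $1$ otherwise. In the exceptional case $*$ is trivial on $A/\rr$, so $N=\{\pm1\}\times N_\rr$ has order $2|S|=2q^\ell$.
\end{proof}

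We come to the main step. The group $G_t$ acts on the affine space
$$
Y_t=(t+U^\perp)/U\subseteq V/U.
$$

\begin{prop}\label{perm}
Under conjugation by $W_t$, the $G_t$-module $\End_\CC(Z_t)$ is isomorphic to the permutation module $\CC[Y_t]$. Consequently:

(a) For $g\in G_t$, the number of fixed points of $g$ on $Y_t$ is $|\tr W_t(g)|^2$. In particular $\dim Z=\sqrt{|U^\perp/U|}$.

(b) For $K\leq G_t$, the number of $K$-orbits on $Y_t$ is $\dim\End_K(Z_t)$.
\end{prop}

\begin{proof}
For $u\in U^\perp$ we regard $D_u$ as an operator on $Z$. As such it depends only on $u+U$. These operators span $\End_\CC(Z)$, because $S'$ is irreducible. By Lemma \ref{duality}(b), the characters $y\mapsto\pair yu^2$ of $U^\perp/U$ are distinct for distinct $u\in U^\perp/U$. By (\ref{conj}), the $D_u$ are eigenvectors for conjugation by $H(U^\perp)$ belonging to these characters, so they form a basis. The character table of $U^\perp/U$ is invertible, so the operators
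$$
F_v=\sum_{u\in U^\perp/U}\pair{v-t}{u}^2D_u,\qquad v\in Y_t,
$$
form a basis too. For $g\in G_t$, (\ref{Wt}) and (\ref{conj}) give
$$
W_t(g)F_vW_t(g)^{-1}=\sum_{u\in U^\perp/U}\pair{gv-gt}{gu}^2\pair{gt-t}{gu}^2D_{gu}=F_{gv}.
$$
This is the required isomorphism. Taking traces gives (a), and taking $K$-invariants gives (b).
\end{proof}

\begin{prop}\label{key}
Let $t\in\PP$. For every $\phi\in E_t$, the space $Z_t(\phi)$ is an irreducible $\Omega(\jj)$-module of dimension $(\dim Z)/\kappa$. The group $\Omega(\jj)$ has exactly $\kappa$ orbits on $Y_t$.
\end{prop}

\begin{proof}
All vectors $v\in t+U^\perp$ are primitive. If $z\in N_\jj$ fixes $v+U$, then $(z-1)v\in\ii V$, so $z\in N_\ii$. By Proposition \ref{perm}(a), the character of $Z_t$ vanishes on $N_\jj\setminus N_\ii$. On $N_\ii$ it equals $(\dim Z)\alpha_t$. Hence each of the $\kappa$ extensions of $\alpha_t|_{N_\ii}$ to $N_\jj$ occurs in $Z_t$ with multiplicity $(\dim Z)/\kappa$. The corresponding eigenspaces, which are the spaces $Z_t(\phi)$, split $Z_t$ into $\kappa$ nonzero $\Omega(\jj)$-submodules. Therefore
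\begin{equation}\label{lower}
\dim\End_{\Omega(\jj)}(Z_t)\geq\kappa,
\end{equation}
and equality forces all of these submodules to be irreducible.

On the other hand, the vectors of $t+U^\perp$ have their lengths in $h(t,t)+(L\cap\jj)$. By Lemma \ref{kappa}, this set falls into $\kappa$ classes modulo $\ii$. By Lemma \ref{witt}, with $\kk=\jj$ and $\fl=\ii$, two vectors of $t+U^\perp$ with lengths in the same class give points of $Y_t$ in the same $\Omega(\jj)$-orbit. So there are at most $\kappa$ orbits. By Proposition \ref{perm}(b), equality holds in (\ref{lower}) and there are exactly $\kappa$ orbits.
\end{proof}

\section{Abelian Clifford theory}

We use the Clifford correspondence \cite[Theorem 6.11]{I}: if $\alpha$ is an irreducible character of a normal subgroup of a finite group, then any irreducible module of the stabilizer of $\alpha$ that lies over $\alpha$ induces irreducibly to the whole group.

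\begin{proof}[Proof of Theorem \ref{abelian}]
Part (a) is in Corollary \ref{characters}. Part (c) is in Lemma \ref{mackey} and Proposition \ref{perm}(a).

Let $t\in T\cap\PP$. By Proposition \ref{key}, the $G_tN$-modules $Z_t(\phi)$, $\phi\in E_t$, are irreducible and have the dimension stated in (e). The action of $N$ distinguishes them, and by Frobenius reciprocity each occurs in $\ind_{G_t}^{G_tN}Z_t$. Their dimensions add up to
$$
[N:N_\ii](\dim Z)/\kappa=[N:N_\jj]\dim Z=[G_tN:G_t]\dim Z,
$$
so $\ind_{G_t}^{G_tN}Z_t$ is their direct sum. Inducing to $\UU$, we obtain
\begin{equation}\label{split}
\ind_{G_t}^{\UU}Z_t\cong\bigoplus_{\phi\in E_t}P_\phi,\qquad P_\phi=\ind_{G_tN}^{\UU}Z_t(\phi).
\end{equation}
Each $Z_t(\phi)$ lies over $\alpha_t$, whose stabilizer is $G_tN$ by Proposition \ref{inertia}. So $P_\phi$ is irreducible.

The sets $E_t$ partition $\Nt$ by Corollary \ref{characters}, so (c) and (\ref{split}) give $\Top\cong\bigoplus_{\phi\in\Nt}P_\phi$. As $N$ acts on $P_\phi$ through $\phi$, it follows that $P_\phi\cong\Top(\phi)$ and that these modules are pairwise nonisomorphic. This proves (b), (d), and all of (e) except the uniqueness of $t$. If $t'\in T\cap\PP$ and $\alpha_{t'}$ occurs in $\Top(\phi)$, then $\alpha_{t'}$ agrees with $\phi$ on $N_\ii$. Thus $\phi\in E_{t'}$, and $t'=t$.
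\end{proof}

\section{Nonabelian Clifford theory}

The use of Schur's lemma in part (c) below follows \cite[\S7]{SS}.

\begin{proof}[Proof of Theorem \ref{nonabelian}]
(a) This is part of Proposition \ref{key}.

(b) The $\Omega(\jj)$-module $Z_t(\phi)$ extends to $G_tN$, so $G_tN$ stabilizes its isomorphism class. Any element of $\UU$ stabilizing this class must stabilize $\alpha_t$, the only character of $\Omega(\ii)$ below it, and so lies in $G_tN$ by Proposition \ref{inertia}. The induction formula is in Theorem \ref{abelian}(e).

From now on let $\jj^2\subseteq\ii$, so that $\Omega(\jj)$ acts trivially on $U^\perp/U$.

(d) For $g\in\Omega(\jj)$ and $u\in U^\perp$ we have
$$
g(t+u)\equiv(t+u)+(gt-t)\bmod U.
$$
Thus $g$ acts on $Y_t$ as the translation by $\Gamma(g)$. It follows that $\Gamma$ is a homomorphism, and that the index of its image is the number of $\Omega(\jj)$-orbits on $Y_t$. This number is $\kappa$ by Proposition \ref{key}.

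(c) The group $H_t$ is the preimage of $\Gamma(\Omega(\jj))$ under the natural epimorphism $H(U^\perp)\to U^\perp/U$. So it is normal, of index $\kappa$. For $g\in\Omega(\jj)$, the operator $W'(g|_{U^\perp})$ commutes with the image of $S'$, and is therefore a scalar. By (\ref{Wt}), $S'(0,gt-t)$ is then a scalar multiple of $W_t(g)$, so it preserves $Z_t(\phi)$. Since $(R,U)$ acts by scalars, $Z_t(\phi)$ is an $H_t$-submodule of $Z$.

The inclusion of this submodule induces a nonzero homomorphism
$$
\ind_{H_t}^{H(U^\perp)}Z_t(\phi)\longrightarrow Z.
$$
It is surjective because $Z$ is irreducible, and hence bijective because $\kappa\dim Z_t(\phi)=\dim Z$. By Mackey's criterion, a module of a normal subgroup that induces irreducibly is itself irreducible and has that subgroup as its stabilizer. This completes the proof.
\end{proof}

\begin{thebibliography}{CHQS}

\bibitem[CMS1]{CMS1} G. Cliff, D. McNeilly and F. Szechtman, \emph{Weil representations of symplectic groups over rings}, J. London Math. Soc. (2) 62 (2000), 423--436.

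\bibitem[CMS2]{CMS2} G. Cliff, D. McNeilly and F. Szechtman, \emph{Clifford and Mackey theory for Weil representations of symplectic groups}, J. Algebra 262 (2003), 348--379.

\bibitem[CHQS]{CHQS} J. Cruickshank, A. Herman, R. Quinlan and F. Szechtman, \emph{Unitary groups over local rings}, arXiv:1303.5106.

\bibitem[CS]{CS} J. Cruickshank and F. Szechtman, \emph{Unitary groups and ramified extensions}; theorem number as quoted in \cite{HSS,SS}.

\bibitem[Ge]{Ge} P. G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra 46 (1977), 54--101.

\bibitem[Gr]{Gr} D. Gross, \emph{Hudson's theorem for finite-dimensional quantum systems}, J. Math. Phys. 47 (2006), 122107; arXiv:quant-ph/0602001.

\bibitem[HSS]{HSS} A. Herman, M. Shau and F. Szechtman, \emph{Weil representations of unitary groups over ramified extensions of finite local rings with odd nilpotency length}, arXiv:1801.10268.

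\bibitem[HS]{HS} A. Herman and F. Szechtman, \emph{The Weil representation of a unitary group associated to a ramified quadratic extension of a finite local ring}, arXiv:1306.3997.

\bibitem[H]{H} R. Howe, \emph{On the character of Weil's representation}, Trans. Amer. Math. Soc. 177 (1973), 287--298.

\bibitem[I]{I} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem[P]{P} A. Prasad, \emph{On character values and decomposition of the Weil representation associated to a finite abelian group}, arXiv:0903.1486.

\bibitem[Se]{Se} J.-P. Serre, \emph{A Course in Arithmetic}, Springer, 1973.

\bibitem[SS]{SS} M. Shau and F. Szechtman, \emph{Clifford theory of Weil representations of unitary groups}, arXiv:1805.01857.

\bibitem[S]{S} F. Szechtman, \emph{Weil representations of unitary groups}, J. Algebra 221 (1999), 161--187.

\bibitem[Ta]{Ta} D. E. Taylor, \emph{The Geometry of the Classical Groups}, Heldermann, 1992.

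\bibitem[W]{W} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964), 143--211.

\bibitem[Wo]{Wo} W. K. Wootters, \emph{A Wigner-function formulation of finite-state quantum mechanics}, Ann. Physics 176 (1987), 1--21.

\end{thebibliography}

\end{document}
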